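\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}

\title[Gaussian marginals of uniformly convex bodies]
{A short proof that uniformly convex bodies have Gaussian marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Milman showed that a uniformly convex body of power type
$2\le p<4$ has a position in which its volume concentrates near a
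sphere and most of its marginals are Gaussian far into the tails. We
give a short, elementary proof of this theorem, with all of its
quantitative estimates. The main step is an inequality for two distant
subsets of a convex body, obtained by applying the Pr\'ekopa--Leindler
inequality to a random Gaussian weight and taking expectations. The
proof works in Milman's position and also in the isotropic one, and
it removes the restriction $p<4$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random vector $X$ distributed uniformly in a
centrally-symmetric convex body $K\subset\R^n$ of volume 1, where
$n\ge2$. Write $X_y=\scalar{X,y}$, let $g_\theta$ be the density of
$X_\theta$ for $\theta\in S^{n-1}$, and let $\phi_\rho$ be the centered
Gaussian density of variance $\rho^2$. The Central Limit Problem for
convex bodies \cite{ABP,BV}, solved by Klartag \cite{K1,K2}, asks
whether $K$ has a \emph{position} (a volume preserving linear image)
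in which $g_\theta$ is close to $\phi_\rho$ for most $\theta$. Here
``most'' refers to the uniform probability measure $\sigma$ on
$S^{n-1}$. Following Sodin \cite{Sodin}, we look for estimates of the
form
\begin{equation}\label{eq:lin}
\sigma\Big\{\theta\ ;\ \sup_{0\le s\le T}
\Big|\frac{g_\theta(s)}{\phi_\rho(s)}-1\Big|\le\delta\Big\}
\ \ge\ 1-e^{-\mu},
\end{equation}
with $T/\rho$ a power of $n$. Throughout, $c$ and $C$ are positive
universal constants which may change from line to line, $O(\cdot)$
hides only such constants, and
\[
\ell:=\log n+\log(1/\delta)+\mu .
\]

The body $K$ is \emph{$p$-convex with constant $\alpha$}, where
$p\ge2$, if
\[
\Big\Vert\frac{x+y}{2}\Big\Vert_K\le 1-\alpha\norm{x-y}_K^p
\qquad\text{for all }x,y\in K .
\]
This forces $\alpha\le1$. Let $\Sigma$ be the covariance matrix of
$X$; the body is \emph{isotropic} if $\Sigma=L_K^2\,\Id$. Let
$\norm{\cdot}_K^*$ be the dual norm and
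$M^*(K)=\int\norm{\theta}_K^*\,d\sigma(\theta)$. We say that $K$ is in
the \emph{half-way position} if $K=SK_0$, where $K_0$ is isotropic,
$S\in SL(n)$, and $K_1:=S^*SK_0$ minimizes $M^*$ among its positions.
This is the position constructed in \cite[Theorem 4.6]{M}. By the
classical mean-width estimates of Figiel--Tomczak-Jaegermann and Pisier
(\cite{FT,Pisier}, see also \cite{AGM}), there is a function $f$ such
that, for $p$-convex bodies of volume 1,
\begin{equation}\label{eq:m}
M^*(K_1)\le Cm\sqrt n,\qquad m:=\min\big(f(p,\alpha),\log(1+n)\big).
\end{equation}
Our aim is to give a simple proof of the following result of E.~Milman.

\begin{thm}[{\cite[Theorem 1.6]{M}}]\label{thm:main}
Let $2\le p<4$ and $q=p/(p-1)$. Let $K$ be $p$-convex with constant
$\alpha$, of volume 1 and in the half-way position, and put
$\rho^2=\E|X|^2/n$. Then for $0\le t\le1$,
\begin{equation}\label{eq:main-shell}
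\Prob\brac{\Big|\frac{|X|}{\sqrt n}-\rho\Big|\ge t\rho}\le
2\exp\brac{-c\,\alpha^{\frac1{2p}}m^{-\frac12}
n^{\frac38-\frac1{2q}}\,t^{\frac12}}.
\end{equation}
Moreover, for $0<\delta<c$ and $\mu>0$, \eqref{eq:lin} holds with
\begin{equation}\label{eq:main-T}
T=\rho\min\brac{\Big(\frac{c\,\alpha^{1/p}\delta^4}{m\ell}\Big)^{\frac16}
n^{\frac1{6p}},\ (c(p,\alpha)\delta)^{\frac12}n^{\frac3{16}-\frac1{4q}}},
\end{equation}
provided that $T\ge\rho$.
\end{thm}

The proviso $T\ge\rho$ is not written in \cite{M}, but some such
condition is necessary. Since $0\in[0,T]$, letting $\delta\to0$ would
otherwise give $g_\theta(0)=\phi_\rho(0)$ for some $\theta$, which is
false for a disc. Replacing the proviso by $T\ge c'\rho$ only changes
the constants.

\medskip

The proof in \cite{M} combines the log-Sobolev inequality of Bobkov and
Ledoux, a $q$-Poincar\'e inequality derived from it, Bourgain's argument
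based on the majorizing measures theorem, Bobkov's moment comparison for
polynomials, and Sodin's theorem on marginals.

Today there is another route, through results on general convex bodies.
The required concentration follows from the bound of Lee and Vempala
\cite{LV} on the Kannan--Lov\'asz--Simonovits (KLS) constant. Much more
is now known, since the thin-shell conjecture \cite{KL,CK} and the KLS
conjecture \cite{SZ,BKL,BK,M26} have been proved. The arguments in
\cite{LV,KL} use stochastic localization. The short proofs in
\cite{CK,M26} use Bochner-type computations for the moment map, and so
rely on existence and regularity theory for a Monge--Amp\`ere equation.
Fresen \cite{Fresen} gave an elementary proof of Klartag's theorem, but
its rate is logarithmic and does not suffice for
Theorem~\ref{thm:main}.

We use none of these results. Say that $K$ is \emph{$w$-thin about
$\rho$} if $w\ge n^{-1/2}$ and, for all $t>0$ and $\theta\in S^{n-1}$,
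\begin{equation}\label{eq:thin}
\Prob\brac{\Big|\frac{|X|}{\sqrt n}-\rho\Big|\ge t\rho}\le2e^{-t/w},
\qquad \E X_\theta^2\le nw^2\rho^2 .
\end{equation}
As usual, the proof has two halves. The first is a case of Sodin's
theorem \cite{Sodin}, for which we give a direct argument.

\begin{thm}\label{thm:marginals}
Let $K$ be $w$-thin about $\rho$, and let $0<\delta<c$ and $\mu>0$. Then
\eqref{eq:lin} holds with $T=\rho\,(c\delta^4/(w^2\ell))^{1/6}$,
provided that $T\ge\rho$.
\end{thm}

The second half is where the difficulty used to lie. It holds in every
position and does not need uniform convexity.

\begin{thm}\label{thm:shell}
Every centrally-symmetric convex body of volume 1 is $w$-thin about
$\rho=(\E|X|^2/n)^{1/2}$, with
$w=C(\norm{\Sigma}_{HS}/\tr\Sigma)^{1/2}$.
\end{thm}

The statement of Theorem~\ref{thm:shell} follows from \cite{LV}. Our
contribution is its proof, which takes less than a page. It rests on the
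following inequality for two subsets $A=-A$ and $B$ of a convex body
$\Omega$, at distance $d$ from each other:
\[
\Vol(A)\Vol(B)\le e^{-\lambda d^2/4}
\int_\Omega\int_\Omega e^{\lambda\scalar{x,x'}}\,dx\,dx'
\qquad(\lambda>0).
\]
The double integral involves only exponential moments of linear
functionals, so Borell's lemma controls it.

We have not found this inequality in the literature, but its ingredients
are known. Deducing concentration from the Pr\'ekopa--Leindler inequality
with a Gaussian weight goes back to Maurey \cite{Maurey}. Averaging over
Gaussian tilts is the fixed-time form of Eldan's localization
\cite{Eldan}, as used in \cite{LV}. The way we compute the average is
the second moment identity from Gaussian hypothesis testing \cite{IS},
and it takes the place of the analysis of the covariance process in
\cite{LV}. A different second moment comparison is used to transfer
concentration in \cite{LZ}.

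It then remains to estimate $\Sigma$, which leads to the following
strengthening of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:p}
Let $K$ be $p$-convex with constant $\alpha$ and of volume 1, for any
$p\ge2$, and put $\rho^2=\E|X|^2/n$. In the isotropic position, $K$ is
$Cn^{-1/4}$-thin about $\rho$. In the half-way position, $K$ is $w$-thin
about $\rho$ with
\[
w=C\big(M^*(K_1)/\sqrt n\big)^{\frac12}(\alpha n)^{-\frac1{2p}} .
\]
The conclusions of Theorem~\ref{thm:main} hold in both positions, and the
second term in the minimum \eqref{eq:main-T} may be omitted.
\end{thm}

The bound \eqref{eq:m} serves only to replace $M^*(K_1)$ by the quantity
$m$ in Milman's statement. The isotropic position, which already gives
bounds at least as good, needs no mean-width estimate.

Theorems~\ref{thm:marginals}, \ref{thm:shell} and~\ref{thm:p} are proved
in Sections~\ref{sec:marginals}, \ref{sec:shell} and~\ref{sec:p}.
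Section~\ref{sec:type} is a complement which the main theorem does not
use. It recovers the results of \cite{M} on bodies with good type, such
as unit balls of subspaces of quotients of $L_p$.

\medskip

We use three standard tools, all of which can be found in \cite{AGM}.

\begin{itemize}
\item \emph{The Pr\'ekopa--Leindler inequality.} If $u,u_1,u_2\ge0$ are
integrable and $u_1(x)u_2(x')\le u(\frac{x+x'}2)^2$ for all $x,x'$, then
$\int u_1\int u_2\le(\int u)^2$. Marginals and convolutions of
log-concave densities are log-concave.

\item \emph{Borell's lemma.} If $N$ is a non-zero seminorm and $Y$ has a
log-concave density, then $\E\exp(cN(Y)/\E N(Y))\le2$. In particular,
$\E N(Y)$ and $(\E N(Y)^2)^{1/2}$ are comparable.

\item \emph{Gaussian concentration.} Let $G$ be a centered Gaussian vector
with covariance $\Id/n$, independent of $X$. If $u:\R^n\to\R$ is
$\Lambda$-Lipschitz, then $\E e^{u(G)-\E u(G)}\le e^{\Lambda^2/2n}$.
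Applying the resulting tail bound to $u$ and to $|\cdot|$, and recalling
that $G/|G|$ has law $\sigma$, we get
\begin{equation}\label{eq:sphere}
\sigma\{\theta\ ;\ |u(\theta)-\E u(G)|\ge t\}\le
C\exp(-cnt^2/\Lambda^2).
\end{equation}
\end{itemize}
We also recall that a bound $Ce^{-cz}$ on a probability implies the bound
$2e^{-c'z}$. Finally, $\E|X|\ge c\sqrt n$ and hence $L_K\ge c$, because a
ball of radius $c\sqrt n$ has volume less than $1/2$.

\section{Gaussian Marginals from a Thin Shell}\label{sec:marginals}

As in \cite{ABP,Sodin}, we first compute an average marginal and then
apply concentration in $\theta$. We smooth the marginals with a two-sided
exponential kernel. This makes their logarithms Lipschitz in $\theta$,
and log-concavity allows the smoothing to be undone.

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
Rescale so that $\rho=1$; the volume of $K$ plays no role here. Write
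$\phi=\phi_1$. We assume that $T\ge1$ and $w^2T^6\ell\le c_0\delta^4$,
with $\delta$ and $c_0$ small. It is enough to prove \eqref{eq:lin} with
$C\delta$ in place of $\delta$. Note that $wT^3\le\delta^2$ and
$T\le n^{1/6}$. Set
\[
h=\frac{\sqrt\delta}{T},\qquad k(z)=\frac{e^{-|z|/h}}{2h},\qquad
a_y(s)=\E\,k(s-X_y)\quad(y\in\R^n),
\]
so that $a_\theta=k*g_\theta$. Set also $\eta=\delta\phi(2T)$, and define
$L$ by $e^{-L/2}=h\eta$. Then $1\le L\le CT^2/\sqrt\delta\le1/w$.
Throughout the proof, $|s|\le2T$.

\smallskip
\emph{Step 1: the average.} Given $X$, the variable $\scalar{X,G}$ is
Gaussian with standard deviation $r=|X|/\sqrt n$. Hence
$\E a_G(s)=\E(k*\phi_r)(s)$. If $|r-1|\le1/2$, then
\[
\frac{(k*\phi_r)(s)}{\phi_r(s)}=\int k(z)\,e^{sz/r^2-z^2/2r^2}\,dz
=1+O(\delta),
\]
since the integral is at least $e^{-h^2/r^2}$ by Jensen's inequality,
and at most $(1-h^2s^2/r^4)^{-1}$. For such $r$ we also have
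$|\log(\phi_r(s)/\phi(s))|\le CT^2|r-1|$, while \eqref{eq:thin} gives
$\E e^{CT^2|r-1|}=1+O(T^2w)=1+O(\delta)$. The event $|r-1|>1/2$ has
probability at most $2e^{-1/(2w)}\le2h\eta$. As $k\le1/(2h)$, it
contributes at most $\eta\le\delta\phi(s)$. Therefore
\begin{equation}\label{eq:avg}
\E a_G(s)=(1+O(\delta))\,\phi(s).
\end{equation}

\emph{Step 2: most directions.} Let $v$ be a unit vector. By
\eqref{eq:thin} and Borell's lemma, $\E e^{|X_v|/\kappa}\le2$ for
$\kappa=Cw\sqrt n$. Hence
$\E\big[|X_v|\,;\,|X_v|>\kappa L\big]\le4\kappa e^{-L/2}=4\kappa h\eta$.
Since $|k'|\le k/h$, differentiating in $y$ gives
\[
|\partial_v a_y(s)|\le\frac1h\,\E\big[|X_v|\,k(s-X_y)\big]
\le\frac\kappa h\big(La_y(s)+2\eta\big).
\]
So $u_s(y):=\log(a_y(s)+\eta)$ is Lipschitz in $y$ with constant
\[
\Lambda=2\kappa L/h\le Cw\sqrt n\,T^3/\delta .
\]
As $\Lambda^2/n\le C\delta^2$, Gaussian concentration, Jensen's inequality
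and \eqref{eq:avg} give
\[
\E u_s(G)=\log\E e^{u_s(G)}+O(\delta^2)=\log\phi(s)+O(\delta).
\]
By \eqref{eq:sphere}, for each $s$,
\[
\sigma\{\theta\ ;\ |u_s(\theta)-\log\phi(s)|>C\delta\}
\le C\exp\Big(-\frac{c\delta^4}{w^2T^6}\Big)\le Ce^{-c\ell/c_0}.
\]
The function $s\mapsto u_s(\theta)-\log\phi(s)$ is $(3/h)$-Lipschitz on
$[-2T,2T]$. Take a union bound over a $\delta h$-net of this interval,
which has at most $C(n/\delta)^2$ points. If $c_0$ is small enough, then
for all $\theta$ outside a set of measure $e^{-\mu}$,
\begin{equation}\label{eq:smooth}
\log a_\theta(s)=\log\phi(s)+O(\delta)\qquad\text{for all }|s|\le2T .
\end{equation}

\emph{Step 3: removing the smoothing.} Suppose that a concave function
equals $-s^2/2+\beta s+\gamma+O(\delta)$ on an interval. At distance at
least $\sqrt\delta$ from the endpoints, its derivative is
$-s+\beta+O(\sqrt\delta)$, because it lies between the slopes of the
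chords over $[s-\sqrt\delta,s]$ and $[s,s+\sqrt\delta]$. We use this
remark twice.

Fix $\theta$ satisfying \eqref{eq:smooth}, and write $a=a_\theta$ and
$g=g_\theta$. The kernel $k$ is the convolution of two one-sided
exponential densities, so
\[
a(s)=\frac1h\int_{-\infty}^s e^{(z-s)/h}\,b(z)\,dz,\quad\text{where}\quad
b(s)=\frac1h\int_s^\infty e^{(s-z)/h}g(z)\,dz .
\]
Both $a$ and $b$ are log-concave, and $b=a+ha'$. Also $g=b-hb'$, except
possibly at the two endpoints of the support of $g$. Recall that
$h\le\sqrt\delta$ and $|hs|\le2\sqrt\delta$. The remark applied to
$\log a$ gives, for $|s|\le2T-\sqrt\delta$,
\[
\log b(s)=\log a(s)+\log\big(1+h(\log a)'(s)\big)
=\log\phi(s)-hs+O(\delta).
\]
Applied to $\log b$, it now gives, for $|s|\le2T-2\sqrt\delta$ other than
the two endpoints,
\[
\log g(s)=\log b(s)+\log\big(1-h(\log b)'(s)\big)=\log\phi(s)+O(\delta).
\]
In particular $[-T,T]$ lies in the interior of the support of $g$, so the
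estimate holds on all of $[-T,T]$.
\end{proof}

\section{Concentration of Volume in Arbitrary Position}\label{sec:shell}

We begin with the inequality announced in the Introduction.

\begin{lem}\label{lem:key}
Let $A$ and $B$ be measurable subsets of a convex body
$\Omega\subset\R^n$. Assume that $A=-A$, and that $|x-x'|\ge d$ for all
$x\in A$ and $x'\in B$. Then for every $\lambda>0$,
\[
\Vol(A)\Vol(B)\le e^{-\lambda d^2/4}
\int_\Omega\int_\Omega e^{\lambda\scalar{x,x'}}\,dx\,dx' .
\]
\end{lem}

\begin{proof}
Let $Z$ be a standard Gaussian vector, and consider the random weight
$W(x)=\exp(\sqrt\lambda\scalar{x,Z}-\lambda|x|^2/2)$. It satisfies
\[
W(x)W(x')=e^{-\lambda|x-x'|^2/4}\,W\Big(\frac{x+x'}2\Big)^2,
\qquad \E\,W(x)W(x')=e^{\lambda\scalar{x,x'}} .
\]
By the first identity and the Pr\'ekopa--Leindler inequality, for every
value of $Z$,
\[
\int_AW\int_BW\le e^{-\lambda d^2/4}\Big(\int_\Omega W\Big)^2 .
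\]
Take expectations, using the second identity. The right-hand side becomes
the asserted bound. Since $A=-A$, the left-hand side becomes
$\int_B\int_A\cosh(\lambda\scalar{x,x'})\,dx\,dx'\ge\Vol(A)\Vol(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Let $H=\norm{\Sigma}_{HS}$ and $N(y)=|\Sigma^{1/2}y|=(\E X_y^2)^{1/2}$.
Then $\E N(X)^2=H^2$. Given $R>0$, put
\[
\Omega=\{x\in K\ ;\ N(x)\le RH\},\qquad \lambda=\frac{c}{RH}.
\]
Borell's lemma for the norm $N$ gives $\Vol(K\setminus\Omega)\le2e^{-cR}$.
For the seminorm $|\scalar{\cdot,x'}|$, it gives
$\int_Ke^{\lambda\scalar{x,x'}}dx\le2$ whenever $x'\in\Omega$.

Let $A,B\subset K$ be at distance at least $R\sqrt H$, with $A=-A$ and
$\Vol(A)\ge1/2$. By Lemma~\ref{lem:key},
\[
\Vol(A\cap\Omega)\Vol(B\cap\Omega)\le2e^{-\lambda R^2H/4}=2e^{-cR/4}.
\]
For $R\ge C$ we have $\Vol(A\cap\Omega)\ge1/4$, and hence
$\Vol(B)\le10e^{-cR/4}$. Let $M$ be the median of $|X|$. Taking
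$A=K\cap\{|x|\le M\}$, and then $A=K\cap\{|x|\ge M\}$, we obtain
\[
\Prob\big(\big||X|-M\big|\ge R\sqrt H\big)\le Ce^{-cR}
\qquad\text{for all }R>0 .
\]
Consequently $|\sqrt n\rho-M|\le(\E(|X|-M)^2)^{1/2}\le C\sqrt H$, so we may
replace $M$ by $\sqrt n\rho=\sqrt{\tr\Sigma}$. This is the first condition
in \eqref{eq:thin}. The second holds because $\E X_\theta^2\le H$.
Finally, $H/\tr\Sigma\ge n^{-1/2}$ by Cauchy--Schwarz, so
$w\ge n^{-1/4}$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:key} also gives Paouris' inequality \cite{Paouris} for
symmetric bodies. Let $K$ be isotropic and $r\ge4\sqrt nL_K$. Take for
$\Omega$, $A$ and $B$ the parts of $K$ on which $|x|\le2r$, $|x|\le r/2$
and $r\le|x|\le2r$, respectively, and let $\lambda=c/(rL_K)$. Then
$\Vol(B)\le Ce^{-cr/L_K}$. Summing over dyadic shells gives
$\Prob(|X|\ge r)\le Ce^{-cr/L_K}$.
\end{rem}

\section{Concentration of Volume in $p$-Convex Bodies}\label{sec:p}

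In the isotropic position $\norm{\Sigma}_{HS}/\tr\Sigma=n^{-1/2}$, so
there is nothing left to estimate. For the half-way position we use the
Gromov--Milman inequality \cite{GM}, with the proof of Arias-de-Reyna,
Ball and Villa \cite{ABV}. Its consequence \eqref{eq:linear} is the
inradius estimate of Klartag and Milman \cite{KM,M}.

\begin{lem}\label{lem:GM}
Let $K$ be $p$-convex with constant $\alpha$ and of volume 1. If $F$ is
1-Lipschitz with respect to $\norm{\cdot}_K$ and $F(X)$ has median $M$,
then $\Prob(|F(X)-M|\ge t)\le4\exp(-2\alpha nt^p)$ for all $t>0$. In
particular,
\begin{equation}\label{eq:linear}
(\E X_y^2)^{1/2}\le C(\alpha n)^{-1/p}\norm{y}_K^*
\qquad\text{for all }y\in\R^n .
\end{equation}
\end{lem}

\begin{proof}
Let $A=K\cap\{F\le M\}$ and $B=K\cap\{F\ge M+t\}$. If $B$ is non-empty,
then $(A+B)/2\subset(1-\alpha t^p)K$. By Pr\'ekopa--Leindler,
$\Vol(A)\Vol(B)\le(1-\alpha t^p)^{2n}$. The same applies to $-F$. For
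\eqref{eq:linear}, take $F=\scalar{\cdot,y}/\norm{y}_K^*$ and $M=0$, and
integrate the tail bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:p} and~\ref{thm:main}]
Let $K=SK_0$ be in the half-way position, and put $P=S^*S$. The covariance
matrix $\Sigma=L_K^2SS^*$ of $K$ has the same eigenvalues as $L_K^2P$, and
the covariance matrix of $K_1=PK_0$ is $L_K^2P^2$. Thus \eqref{eq:linear},
applied to $K_1$, reads
\[
L_K|Py|\le C(\alpha n)^{-1/p}\norm{y}_{K_1}^* .
\]
Substitute $y=G$ and take expectations. We have
$\E\norm{G}^*_{K_1}\le M^*(K_1)$, and
$\E|PG|\ge c\norm{P}_{HS}/\sqrt n$ by Borell's lemma. Moreover
$L_K\ge c$, and $\tr P\ge n$ because $\det P=1$. Hence
\[
\frac{\norm{\Sigma}_{HS}}{\tr\Sigma}=\frac{\norm{P}_{HS}}{\tr P}
\le C(\alpha n)^{-1/p}\,\frac{M^*(K_1)}{\sqrt n}.
\]
Theorem~\ref{thm:shell} now gives both thinness assertions of
Theorem~\ref{thm:p}.

It remains to compare with the form of Theorem~\ref{thm:main}. Let
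$w_0=m^{1/2}(\alpha n)^{-1/(2p)}$. By \eqref{eq:m} and Urysohn's
inequality $M^*(K_1)\ge c\sqrt n$, we have $m\ge c$, and so
$w_0\ge cn^{-1/4}$. In either position, $K$ is therefore $Cw_0$-thin about
$\rho$. The value of $T$ in Theorem~\ref{thm:marginals} is then exactly
the first term in \eqref{eq:main-T}.

Since $\frac38-\frac1{2q}=\frac1{2p}-\frac18$, the right-hand side of
\eqref{eq:main-shell} is $2e^{-cz}$ with $z=n^{-1/8}\sqrt t/w_0$. Now
$z^2=n^{-1/4}t/w_0^2\le Ct/w_0$. By \eqref{eq:thin}, the left-hand side of
\eqref{eq:main-shell} is at most $\min(1,2e^{-cz^2})\le2e^{-c'z}$, as
required.
\end{proof}

\section{Uniformly Convex Bodies with Good Type}\label{sec:type}

For completeness, we also derive the results of \cite{M} in L\"owner's
position, where the ellipsoid of least volume containing $K$ is a ball.
Here the strategy is the one used in \cite{KM,M}: bound the diameter, and
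apply Lemma~\ref{lem:GM}. Some of these results are stated for the
Kolmogorov distance
\[
d_{Kol}(g_\theta,\phi_\rho)=\sup_{t>0}
\Big|\int_{-t}^t(g_\theta-\phi_\rho)\Big| ,
\]
so we first record a version of the theorem of \cite{ABP}. The Lipschitz
estimate in its proof is Bobkov's, see the appendix of \cite{Fresen}. It
uses the standard fact that a centered log-concave density on $\R^2$ with
identity covariance is bounded by $Ce^{-c|x|}$.

\begin{prop}\label{prop:kol}
If $K$ is $w$-thin about $\rho$, then for $0<\delta<1$,
\[
\sigma\{\theta\ ;\ d_{Kol}(g_\theta,\phi_\rho)>\delta\}
\le C\delta^{-1}\exp(-c\delta^2/w^2).
\]
\end{prop}

\begin{proof}
We may assume that $\rho=1$ and $\delta\ge Cw$. Fix $t>0$, and let
$Q(y)=\Prob(|X_y|\le t)$ and $N(y)=(\E X_y^2)^{1/2}$. We claim that
$|Q(y)-Q(y')|\le C\eps$, where $\eps=N(y-y')/N(y)$.

To see this, assume that $\eps\le1/2$. Write $X_y=N(y)U$, where $(U,V)$ is
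a linear image of $X$ with identity covariance and $X_{y-y'}$ is a linear
combination of $U$ and $V$. With $\tau=t/N(y)$, the events defining $Q(y)$
and $Q(y')$ can differ only when $\big||U|-\tau\big|\le\eps(|U|+|V|)$. On
this region $|U|+|V|$ is comparable to $\tau+|V|$. Its probability is
therefore at most $C\eps\int(\tau+|v|)e^{-c(\tau+|v|)}dv\le C\eps$.

The norm $N$ is $w\sqrt n$-Lipschitz, so by the claim
$u=\min(1,2N)\,Q$ is $Cw\sqrt n$-Lipschitz. Since $\E N(G)^2=1+O(w)$, we
have $u=Q$ outside a set of measure $Ce^{-c/w^2}$, both for $\sigma$ and
for the law of $G$. Conditioning on $X$ and using \eqref{eq:thin} gives
$\E Q(G)=\int_{-t}^t\phi_1+O(w)$. Apply \eqref{eq:sphere} to $u$ at the
$O(1/\delta)$ values of $t$ for which $\int_{-t}^t\phi_1$ is a multiple of
$\delta/2$, and conclude by monotonicity in $t$.
\end{proof}

For $1\le s\le2$, the type-$s$ constant $T_s$ of $K$ is the least number
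such that
$(\E\norm{\sum\eps_ix_i}_K^2)^{1/2}\le T_s(\sum\norm{x_i}_K^s)^{1/s}$ for
all finite families $(x_i)$, where the $\eps_i$ are independent random
signs.

\begin{thm}[{\cite[Theorems 3.8 and 3.9]{M}}]\label{thm:type}
Let $K$ be $p$-convex with constant $\alpha$, of volume 1 and in
L\"owner's position. Put $\rho=\E|X|/\sqrt n$ and
$w=CT_s\,\alpha^{-1/p}n^{\frac1s-\frac12-\frac1p}$. Then for all $t>0$,
\[
\Prob\brac{\Big|\frac{|X|}{\sqrt n}-\rho\Big|\ge t\rho}
\le4\exp\big(-(t/w)^p\big),
\]
and $K$ is $Cw$-thin about $\rho$. Hence Theorem~\ref{thm:marginals} and
Proposition~\ref{prop:kol} apply to $K$.
\end{thm}

\begin{proof}
Let $R$ be the circumradius of $K$. John's theorem \cite{AGM} provides
unit vectors $u_j$ with $\norm{u_j}_K=1/R$, and weights $c_j>0$, such that
$\sum c_ju_j\otimes u_j=\Id$ and $\sum c_j=n$. By the Cauchy--Binet
formula, some $n$ of these vectors, say $u_1,\dots,u_n$, satisfy the
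Dvoretzky--Rogers bound $\det(u_1,\dots,u_n)^2\ge n!/n^n\ge e^{-n}$. The
parallelepiped $\sum_{i=1}^n[-u_i,u_i]$ thus has volume at least 1. The
mean of $\norm{\cdot}_K$ on it is at most $T_sn^{1/s}/R$, so half of it
lies in $(2T_sn^{1/s}/R)K$. Comparing volumes, $R\le4T_sn^{1/s}$.

Now apply Lemma~\ref{lem:GM} to $F(x)=|x|/R$, and recall that $\rho\ge c$.
Replacing the median by the mean costs only a constant factor in $w$, and
this gives the tail bound. The second condition in \eqref{eq:thin} follows
from \eqref{eq:linear}, since $\norm{\theta}_K^*\le R$. Finally,
$w\ge n^{-1/2}$ because $T_s\ge1\ge\alpha$.
\end{proof}

Let $1<p<\infty$, $q=p/(p-1)$ and $r=\max(p,q)$. The space $L_p$ and the
Schatten classes $S_p$ are $\max(p,2)$-convex with
$\alpha^{-1/\max(p,2)}\le C\sqrt q$, and have type $\min(p,2)$ with
constant at most $C\sqrt r$ (see \cite{TJ,BCL}). Both properties pass to
subspaces and quotients. For their unit balls, Theorem~\ref{thm:type}
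therefore holds with $w=C\sqrt{rq}\,n^{-1/r}$, which gives
\cite[Theorems 1.4 and 1.5]{M}, again with the proviso $T\ge\rho$.

\end{document}
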